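# An elementary proof of the Lapuz–Wechselberger theorem on relaxation oscillations in the Kuznetsov tumour model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lapuz and Wechselberger showed that the tumour–immune model of Kuznetsov et al. has a unique, exponentially stable relaxation oscillation. Their proof uses nested slow manifolds, the parametrisation method and two blow-ups with six charts. We give a self-contained proof that uses only differential inequalities and the contraction principle. It is uniform in the effector supply rate, from the exact saddle-node value up to a distance $O(\varepsilon)$ from the transcritical value, with an explicit constant.

## 1. The theorem

In the scaling of [4], the model of Kuznetsov, Makalkin, Taylor and Perelson [3] for effector cells $E$, tumour cells $M$ and conjugates $C$ is

$$
\begin{aligned}
\dot E&=-V-\beta_1E+\varepsilon\big(\alpha_1+g(M)C\big),\\
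\dot M&=-V+f(M)-\gamma_2C,\\
\dot C&=V,
\end{aligned}\tag{1}
$$

on the octant $E,M,C\ge0$, where

$$
V=\frac{EM-\varepsilon C}{\varepsilon^2},\qquad f(M)=\beta_2M(1-M),\qquad g(M)=\frac{\alpha_2}{M+\delta}-\gamma_1 .
$$

We have divided the vector field of [4, §2.1] by $\varepsilon^2(M+\delta)$, which changes neither orbits nor Poincaré maps. As in [4],

$$
\delta=0.04038,\quad \alpha_2=0.6225,\quad \beta_2=0.9,\quad \gamma_1=0.8555,\quad \gamma_2=0.5505,
$$

and $\beta_1$ lies between

$$
\beta_-=\alpha_2+\gamma_1(1+\delta)-2\sqrt{\alpha_2\gamma_1(1+\delta)}\approx0.024
\quad\text{and}\quad
\beta_+=\frac{\alpha_2}{(1+2\delta)^2}\approx0.533 .
$$

These are $\beta_1^{lower}$ and $\beta_{1,sBT}$ in [4]. In particular $0<\beta_1<\gamma_2$.

Let $\alpha_{SN}$ be the value of $\alpha_1$ at which two equilibria with $M>\frac12$ merge. We show in §2 that it does not depend on $\varepsilon$. Put

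$$
\alpha_{TC}=\frac{\beta_1\beta_2}{\gamma_2},\qquad
K_H=\frac{\beta_1(\beta_2+\gamma_2)(\alpha_2+\delta\beta_1-\delta\gamma_1)}{\delta\gamma_2^2},\qquad
y_F=\frac{\beta_2}{4\gamma_2}.
$$

The *singular cycle* $\Gamma_0$ consists of four arcs:

1. $E=C=0$, with $M$ going from $0$ to $1$;
2. $E=0$, $C=f(M)/\gamma_2$, with $M$ going from $1$ to $\frac12$;
3. $E=0$, $C=y_F$, with $M$ going from $\frac12$ to $0$;
4. $M=0$, with $(E,C)$ following $\dot E=\gamma_2C-\beta_1E$, $\dot C=-\gamma_2C$ from $(0,y_F)$ to the origin.

A *relaxation oscillation* is a family of periodic orbits that converges to $\Gamma_0$ as $\varepsilon\to0$.

**Theorem.** *Fix $\beta_1\in(\beta_-,\beta_+)$, $K>K_H$ and $M_0\in(\frac12,1)$. There are $c,\varepsilon_0>0$ such that, whenever*

$$
0<\varepsilon<\varepsilon_0,\qquad \alpha_{SN}<\alpha_1\le\alpha_{TC}-K\varepsilon,
$$

*system (1) has a periodic orbit $\Gamma_\varepsilon$ with the following properties.*

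*(i) Both nontrivial Floquet multipliers have modulus at most $\exp(-c/\varepsilon)$. In particular $\Gamma_\varepsilon$ is exponentially stable.*

*(ii) $\Gamma_\varepsilon\to\Gamma_0$ in the Hausdorff distance as $\varepsilon\to0$, uniformly in $\alpha_1$.*

*(iii) Every solution with $\limsup_{t\to\infty}M(t)>M_0$ converges to $\Gamma_\varepsilon$. Hence $\Gamma_\varepsilon$ is the only periodic orbit on which $M$ exceeds $M_0$, and so the only relaxation oscillation.*

### Previous work

Osojnik, Gaffney, Davies, Yates and Byrne [7] found the oscillations by matched asymptotics and numerics. Existence, uniqueness and exponential stability form the main theorem of Lapuz and Wechselberger [4, §5.1], stated for $\alpha_{SN}<\alpha_1<\phi$ with $\phi=\alpha_{TC}-O(\varepsilon)$. Theirs is the only earlier proof I know.

That proof applies Fenichel theory and the parametrisation method to two slow surfaces and a slow curve nested in one of them. It then blows up the $C$-axis and the origin, with three charts each, and computes higher-order corrections to centre manifolds in two of the charts. Four charts and the estimates on the transition maps are deferred to a supplement.

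### What is new

The contribution is the proof. It uses no result of [4], and no invariant manifold, blow-up, normal form or theorem on passage through a fold. It rests on three observations.

* In the total cell numbers, the limiting vector field is Lipschitz across the $C$-axis, so Gronwall's inequality handles that passage.
* The velocities satisfy exact equations whose signs control both the saddle-node bottleneck and the escape from the origin.
* One explicit function bounds the growth rate of areas along the whole cycle. Areas shrink at a fixed rate for a time of order at least $1/\varepsilon$, so crude bounds suffice elsewhere.

The proof also makes $\phi$ explicit. In [4, §6.2], $\phi$ is associated with a Hopf bifurcation located, to first order, at $\alpha_{TC}-K_H\varepsilon$. We may take $\phi=\alpha_{TC}-K\varepsilon$ for every $K>K_H$. We make no claim about the canard regime within $o(\varepsilon)$ of the Hopf point.

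Several ideas are borrowed. Total variables come from Borghans, de Boer and Segel [1], and were used for this model in [7]. Proving orbital stability through the evolution of areas is due to Muldowney [6]; see also [5]. It extends the classical planar divergence criterion, applied to relaxation oscillations in [2], for example. The positivity in Lemma 2 reflects the fact that (1) is a competitive system (see [8]) in the coordinates $(E,M,-C)$. The variable $Z$ in Step 7 is modelled on Liénard's transformation. The cycle $\Gamma_0$ and the threshold constants are those found in [4].

## 2. Preliminaries

**Conventions.** We first choose a small $\eta>0$, and then take $\varepsilon$ small depending on $\eta$. The constants in $O(\cdot)$, and positive constants $c$, depend only on $\beta_1$ and $K$ and may change from line to line. A subscript $\eta$ allows dependence on $\eta$. No constant depends on $\alpha_1$ or on the solution. Derivatives of absolute values are right derivatives, and $s_+=\max(s,0)$.

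We use the totals and their difference,

$$
x=M+C,\qquad y=E+C,\qquad n=x-y=M-E,
$$

and the velocities $U=\dot x$, $V=\dot C$, $W=\dot M=U-V$. We also write

$$
m=\frac M\varepsilon,\qquad e=\frac E\varepsilon,\qquad r=\frac CM,\qquad D=E+M+\varepsilon,\qquad m_*=\frac{\beta_1}{\gamma_2}+\frac{\beta_1}{\beta_2}.
$$

From (1), and by differentiating $\varepsilon^2V=EM-\varepsilon C$,

$$
U=f(M)-\gamma_2C,\qquad \dot y=-\beta_1E+\varepsilon(\alpha_1+gC),\qquad \varepsilon^2\dot V=M\dot y+EU-DV. \tag{2}
$$

### Exact identities

Define

$$
k(M)=\frac{\beta_1-Mg(M)}{\gamma_2},\qquad A(M)=\beta_2(1-M)k(M),\qquad h(M)=\alpha_1-A(M),
$$

and put $k_0=k(0)=\beta_1/\gamma_2\in(0,1)$. For $M>0$, substitute $E=(\varepsilon C+\varepsilon^2V)/M$ and then $\gamma_2C=f-U$ into the equation for $\dot y$. This gives

$$
\dot y=\varepsilon\Big(h+\frac{kU-\varepsilon\beta_1V}{M}\Big). \tag{3}
$$

Therefore, by (2),

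$$
\dot U=f'U-(f'+\gamma_2)V,\qquad
\varepsilon^2\dot V=(E+\varepsilon k)U-(D+\varepsilon^2\beta_1)V+\varepsilon Mh. \tag{4}
$$

Substituting $V=U-W$ gives the equivalent form

$$
\dot U=-\gamma_2U+(f'+\gamma_2)W,\qquad \varepsilon\dot W=aU-dW-Mh, \tag{5}
$$

where $a=1+m-k+\varepsilon(\beta_1-\gamma_2)$ and $d=a+e+k-\varepsilon f'$.

### The sign of $h$

By (3), the equilibria with $M>0$ are given by $U=V=0$ and $\alpha_1=A(M)$, for every $\varepsilon$. We have

$$
A'=\frac{\beta_2}{\gamma_2}(b-\beta_1),\qquad b(M)=\alpha_2+\gamma_1(1-2M)-\frac{\alpha_2\delta(1+\delta)}{(M+\delta)^2}.
$$

On $[\frac12,\infty)$ we have $b'<0$, because $\alpha_2\delta(1+\delta)<0.03<\gamma_1/8$. Also $b(\frac12)=\beta_+>\beta_1$ and $b(1)<0$. So $A$ has exactly one critical point in $[\frac12,\infty)$, a maximum lying in $(\frac12,1)$. Its value is $\alpha_{SN}$, and it exceeds both $A(\frac12)$ and $A(1)=0$. Thus $\alpha_1>0$ and

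$$
h(M)\ge\alpha_1-\alpha_{SN}>0\quad(M\ge\tfrac12),\qquad h(\tfrac12)\ge c. \tag{6}
$$

Next, $A(0)=\alpha_{TC}$ and $A'(0)=-K_H/m_*$. Hence $h\le-K\varepsilon+K_HM/m_*+O(M^2)$ for $0\le M\le2$. Since $K>K_H$, for small $\eta$ we get

$$
h\le-c\varepsilon\quad(m\le m_*+2\eta),\qquad h\le O(M)\quad(M\le2). \tag{7}
$$

The hypothesis $\beta_1>\beta_-$ makes the range of $\alpha_1$ nonempty for small $\varepsilon$. Indeed, the AM–GM inequality gives $(1-M)g(M)\ge-\beta_-$, so $A(0)-A(M)\ge(\beta_2/\gamma_2)M(\beta_1-\beta_-)$.

### A trapping region

**Lemma 1.** *There is a constant $L_0$ such that*

$$
\mathcal T=\{E,M,C\ge0,\ \ 0<x\le2,\ \ y\le3,\ \ |V|\le L_0x\}
$$

*is forward invariant, and every solution with $x>0$ enters it. In $\mathcal T$ we have $M>0$ and*

$$
U,V,W=O(x),\qquad \dot y\le O(\varepsilon),\qquad e-r=O(\varepsilon)(1+r),\qquad \min(E,M)=O(\sqrt\varepsilon). \tag{8}
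$$

*Proof.* For small $\varepsilon$ the field points weakly inward on each face of the octant. The line $M=C=0$ is invariant, so $x>0$ persists. We have

$$
\dot x=f(M)+\gamma_2M-\gamma_2x\le\frac{(\beta_2+\gamma_2)^2}{4\beta_2}-\gamma_2x\le-\tfrac12\qquad(x\ge2).
$$

Once $x\le2$, we have $\dot y\le-\beta_1(y-2)+O(\varepsilon)$. So $\{x\le2,\ y\le3\}$ is forward invariant and absorbing.

In this set $|U|\le x$ and $\dot y=O(D)$, so $|M\dot y+EU|\le LDx$ for some constant $L$. By (2), the ratio $q=V/x$ satisfies

$$
\varepsilon^2\frac{d|q|}{dt}\le LD-(D-\varepsilon^2)|q|\le D\big(L-\tfrac12|q|\big).
$$

Since $D\ge\varepsilon$, we can take $L_0=3L$.

If $M=0$ then $|V|=x/\varepsilon$, which is impossible in $\mathcal T$. The last two estimates in (8) follow from $e-r=\varepsilon V/M$, $x=M(1+r)$ and $EM=\varepsilon C+\varepsilon^2V$. ∎

From now on all solutions lie in $\mathcal T$.

## 3. The growth of areas

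Use the coordinates $(E,M,-C)$. Let $F$ be the vector field and $J$ its Jacobian. If $\xi_1,\xi_2$ solve $\dot\xi=J\xi$ along a solution, then $\omega=\xi_1\times\xi_2$ solves

$$
\dot\omega=\big((\operatorname{tr}J)I-J^{\mathsf T}\big)\omega .
$$

Let $\Psi(t)$ be the fundamental matrix of this equation, with $\Psi(0)=I$.

**Lemma 2.** *There is a constant $L_1$ such that $\|\Psi(t)\|\le O(1)\exp\int_0^t\Delta$ for all $t\ge0$, where*

$$
\Delta=\frac{(1+m)f'(M)-\beta_1-(\beta_1+\gamma_2)r}{1+m+r}+L_1\varepsilon .
$$

*Proof.* Put $\nu=(M,E,\varepsilon)^{\mathsf T}$ and $\mathbf 1=(1,1,1)^{\mathsf T}$. Since $\nabla V=\nu/\varepsilon^2$,

$$
(\operatorname{tr}J)I-J^{\mathsf T}=\frac{\nu\mathbf 1^{\mathsf T}-DI}{\varepsilon^2}+B,\qquad
B=\begin{pmatrix}f'&0&0\\-\varepsilon g'C&-\beta_1&0\\ \varepsilon g&-\gamma_2&f'-\beta_1\end{pmatrix}.
$$

The off-diagonal entries of the sum are nonnegative, because $g'<0$ and $\varepsilon$ is small. So nonnegative vectors stay nonnegative. It therefore suffices to bound the growth of $w=\mathbf 1^{\mathsf T}\omega$ for a nonzero solution $\omega\ge0$. The probability vector $\pi=\omega/w$ satisfies

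$$
\dot w/w=\mathbf 1^{\mathsf T}B\pi,\qquad \dot\pi=\varepsilon^{-2}(\nu-D\pi)+O(1).
$$

Let $\bar\pi=(m,r,1)^{\mathsf T}/(1+m+r)$. By (8), $\nu/D=\bar\pi+O(\varepsilon)$. Also by (8),

$$
\dot m=mW/M=O(m(1+r)),\qquad \dot r=(V-rW)/M=O((1+r)^2),
$$

so $\dot{\bar\pi}=O(1+r)=O(D/\varepsilon)$. Hence

$$
\frac{d}{dt}(\pi-\bar\pi)=-\frac D{\varepsilon^2}\big(\pi-\bar\pi+O(\varepsilon)\big).
$$

As $D\ge\varepsilon$, this gives $\pi-\bar\pi=O(\varepsilon+\exp(-t/\varepsilon))$. Finally, $\mathbf 1^{\mathsf T}B\bar\pi$ equals the fraction in $\Delta$ up to $O(\varepsilon)$. Integrating $\dot w/w$ proves the lemma. ∎

Note that $\Delta\le\beta_2+L_1\varepsilon\le1$ everywhere.

## 4. One revolution

Our Poincaré section is

$$
\Sigma=\mathcal T\cap\{x=\tfrac14,\ C\le\tfrac1{20}\}.
$$

**Proposition 3.**

*(a) A solution that has $n>\frac12+\eta$ at some time meets $\Sigma$ later.*

*(b) On $\Sigma$ we have $U\ge\frac1{20}$. A solution starting on $\Sigma$ at time $0$ returns to $\Sigma$ at some time $T>0$. In between it meets the plane $x=\frac14$ just once, with $U<0$. Moreover $\int_0^T\Delta\le-c/\varepsilon$.*

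*Proof.* Step 1 concerns (b) only, and Steps 2–7 apply to both parts. Note that $M\ge n$ always. When $M\ge\frac16$ we have $E=(\varepsilon C+\varepsilon^2V)/M=O(\varepsilon)$, and so

$$
\begin{gathered}
M=n+O(\varepsilon),\qquad \dot y=O(\varepsilon),\qquad \Delta=f'(n)+O(\varepsilon),\\
\dot n=U+O(\varepsilon)=f(n)-\gamma_2y+O(\varepsilon).
\end{gathered}\tag{9}
$$

**Step 1: a long contracting stretch.** On $\Sigma$ we have $n\ge\frac16$ and $y\le\frac1{20}+O(\varepsilon)$. By (8), $y\le\frac1{10}$ up to a time $c/\varepsilon$. During this time, whenever $\frac16\le n\le\frac34$,

$$
f(n)-\gamma_2y\ge\tfrac18-\tfrac{\gamma_2}{10}>\tfrac1{15},
$$

so both $\dot n$ and $U$ are at least $\frac1{20}$. Thus $n$ reaches $\frac34$ in time $O(1)$, with $x$ increasing, and stays at least $\frac34$ until time $c/\varepsilon$. On this stretch $\Delta\le-\beta_2/3$.

**Step 2: the saddle-node bottleneck.** While $n>\frac12+\eta$ we have $f'(M)\le-2\beta_2\eta$, $\Delta\le0$ and $h>0$. We claim that this phase ends, at a time $t_1$. By (3) and (4),

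$$
\begin{aligned}
\frac{d|U|}{dt}&\le-2\beta_2\eta|U|+O(|V|),\\
\varepsilon^2\frac{d|V|}{dt}&\le-\tfrac12|V|+O(\varepsilon)(|U|+h),\\
h&=\dot y/\varepsilon+O(|U|+|V|).
\end{aligned}
$$

Integrate over any finite time interval within the phase. Since $U$, $V$ and $y$ are bounded,

$$
\textstyle\int|U|=O_\eta\big(1+\int|V|\big),\quad
\int|V|=O(\varepsilon)\big(1+\int|U|+\int h\big),\quad
\int h=O\big(\varepsilon^{-1}+\int|U|+\int|V|\big).
$$

The first two estimates give $\int|U|+\int|V|=O_\eta(1+\varepsilon\int h)$. The third then gives $\int h=O_\eta(1/\varepsilon)$. Since $h\ge\alpha_1-\alpha_{SN}>0$, the phase has finite length.

**Step 3: the fold.** Put $z=\gamma_2(y-y_F)/\beta_2$. Then (9) reads

$$
\dot n=-\beta_2\big(z+(n-\tfrac12)^2\big)+O(\varepsilon).
$$

At $t_1$ we have $n=\frac12+\eta$ and $\dot n\le0$, so $z>-2\eta^2$. If $z\ge2\eta^2$, put $t_2=t_1$. Otherwise the solution is inside the box

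$$
|n-\tfrac12|\le2\eta,\qquad |z|\le2\eta^2 .
$$

In the box $U=O(\eta^2)$, so (3) and (6) give $\dot y\ge c\varepsilon$. The solution therefore reaches the boundary at a time $t_2=t_1+O(\eta^2/\varepsilon)$. It cannot do so at $z=-2\eta^2$, since $z$ increases, nor at $n=\frac12+2\eta$, where $\dot n<0$.

So at $t_2$ either $z\ge2\eta^2$, or $n=\frac12-2\eta$ and $z\ge-2\eta^2$. In both cases $y_2=y(t_2)$ lies in $[y_F/2,3]$ and

$$
f(s)-\gamma_2y_2\le-2\beta_2\eta^2\qquad\text{for all }s\le n(t_2). \tag{10}
$$

**Step 4: crossing the $C$-axis.** Since $\min(E,M)=O(\sqrt\varepsilon)$,

$$
(E,M,C)=\big((y-x)_+,\ (x-y)_+,\ \min(x,y)\big)+O(\sqrt\varepsilon). \tag{11}
$$

So, up to errors $O(\sqrt\varepsilon)$ in the right-hand sides, $(x,y)$ solves the locally Lipschitz system

$$
\dot x=f\big((x-y)_+\big)-\gamma_2\min(x,y),\qquad \dot y=-\beta_1(y-x)_+ . \tag{12}
$$

Consider the exact solution of (12) starting at $(x,y)(t_2)$. By (10), $x$ falls to $y_2$ in time $O_\eta(1)$ while $y=y_2$ stays constant. A time $s$ later,

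$$
x=y_2\exp(-\gamma_2s),\qquad
y=y_2\,\frac{\gamma_2\exp(-\beta_1s)-\beta_1\exp(-\gamma_2s)}{\gamma_2-\beta_1}. \tag{13}
$$

Here $\dot x<0$, $y\to0$ and $x/y\to0$, because $\beta_1<\gamma_2$. By Gronwall's inequality there is a time $t_3=t_2+O_\eta(1)$ such that the solution of (1) has $U<0$ on $[t_2,t_3]$ and

$$
c_\eta\le x\le\eta y,\qquad y\le\eta\qquad\text{at }t_3 .
$$

**Step 5: the minimum of $x$.** Let $t_4\le\infty$ be the first zero of $U$ after $t_3$. We first show that $m=O(\eta)$ on $[t_3,t_4)$. By (2),

$$
\frac{\dot x}x\le\frac{\beta_2-\gamma_2r}{1+r},\qquad \dot y\ge-\beta_1y .
$$

So, by (8) and $\beta_1<\gamma_2$, there is a constant $R$ such that $x/y$ decreases whenever $e\ge R$. At $t_3$ we have $e\ge(y-x)/\varepsilon>R$. Until $e$ first falls to $R$, we have $x\le\eta y\le\eta(E+x)$. Hence $x\le2\eta\varepsilon e$ and $m\le2\eta e/(1+r)=O(\eta)$. Afterwards $M\le x\le2\eta\varepsilon R$, because $x$ is decreasing.

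Now put $Y=y-\varepsilon^2\beta_1\ln M$. On $[t_3,t_4)$ we have $Y\ge y\ge0$, and (3) and (7) give

$$
\dot Y=\varepsilon\Big(h+(k-\varepsilon\beta_1)\frac UM\Big)\le-c\varepsilon\Big(\varepsilon+\frac{|U|}x\Big).
$$

At $t_3$ we have $M=x/(1+r)\ge c_\eta\varepsilon$ by (8), so $Y(t_3)\le2\eta$. Integrating shows that $t_4<\infty$ and that $\int_{t_3}^{t_4}|U|/x=O(\eta/\varepsilon)$. Hence

$$
\ln\frac1{x(t_4)}=O(\eta/\varepsilon)+O_\eta(1). \tag{14}
$$

**Step 6: regrowth to $m=m_*+2\eta$.** At $t_4$ we have $U=0$ and $\dot U\ge0$, so $W\ge0$ by (5). If $W=0$ there, then $\varepsilon\dot W=-Mh>0$. Thus $W>0$ just after $t_4$.

Let $T\le\infty$ be the first time after $t_4$ at which $W=0$ or $x=\frac14$. For $t_4<t\le T$, $M$ is increasing, and the first equation of (5) gives $U>0$. Hence $r<\beta_2/\gamma_2$, and by (8),

$$
e\le\beta_2/\gamma_2+O(\varepsilon),\qquad x=O(M),\qquad W=O(M). \tag{15}
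$$

Also $k=k_0+O(\varepsilon m)$, so

$$
a=(1+m-k_0)(1+O(\varepsilon))\ge c(1+m). \tag{16}
$$

While $m\le m_*+2\eta$, equations (5) and (7) give

$$
\varepsilon\dot W+dW\ge c\varepsilon M,\qquad d=O(1).
$$

So $W$ cannot return to $0$ in this range. Integrating over a time interval $[s,s']$ in this range gives

$$
\varepsilon\int_s^{s'}M=O\big(M(s')-M(s)+\varepsilon^2\big).
$$

Since $M\ge M(t_4)>0$, it follows that $m$ reaches $m_*+2\eta$ at a finite time $t_5<T$. It also follows that the passage from $m=m_*-\eta$ to $m=m_*+2\eta$ takes time $O(\eta/\varepsilon+1)$.

We now bound $\Delta$ where $m\le m_*-\eta$. Substituting $\gamma_2r=\beta_2(1-M)-U/M$ in its definition gives

$$
(1+m+r)\Delta=\beta_2(m-m_*)+\big(1+k_0+O(\varepsilon)\big)\frac UM+O(\varepsilon)\le\frac{2U_+}{M}.
$$

Thus $\Delta\le2U_+/x$. So the integral of $\Delta$ from $t_3$ until $m=m_*-\eta$ is at most $2\ln(1/x(t_4))$, which is bounded by (14).

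**Step 7: escape from the origin.** Put $Z=U+\varepsilon\gamma_2W/a$. By (5),

$$
\dot Z=\lambda W-\frac{\gamma_2Mh}a,\qquad
\lambda=f'-\gamma_2\frac{e+k-\varepsilon f'}{a}-\gamma_2\frac{\varepsilon\dot a}{a^2}.
$$

Here $\varepsilon\dot a=(1-\varepsilon k')W=O(\varepsilon m)$. So (15) and (16) give

$$
\lambda\ge\Big[\beta_2(1-2\varepsilon m)-\frac{\beta_1+\beta_2}{1+m-k_0}\Big]-O(\varepsilon).
$$

The bracket is concave in $m$. It is at least $c\eta$ at $m=m_*+\eta$, because $1+m_*-k_0=(\beta_1+\beta_2)/\beta_2$. It equals $\beta_2/2-O(\varepsilon)$ at $m=1/(4\varepsilon)$. Hence $\lambda\ge c\eta$ from the time when $m=m_*+\eta$ until $T$.

By (7) and (16), the term $-\gamma_2Mh/a$ is positive before $t_5$ and at least $-O(\varepsilon M)$ afterwards. Integrate $\dot Z$ from the time when $m=m_*+\eta$, at which $Z>0$. Recall that $W=\dot M$ and $U=Z-O(\varepsilon M)$, and note that $M-\varepsilon(m_*+\eta)\ge c\eta M$ after $t_5$. We obtain, for some $\sigma=c\eta^2$,

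$$
U\ge3\sigma M-O(\varepsilon)\Big(M+\int_{t_5}^tM\Big)\qquad(t_5\le t\le T). \tag{17}
$$

In particular $U\ge2\sigma M$ at $t_5$. As long as $U\ge\sigma M$, we have $\int_{t_5}^tM\le x/\sigma=O(M/\sigma)$, and then (17) gives $U\ge2\sigma M$. By continuity, $U\ge2\sigma M$ up to $T$.

It follows that $aU-Mh\ge M(2\sigma a-O(\varepsilon m))>0$, so by (5) $W$ cannot return to $0$. It also follows that $\dot x\ge c\sigma x$. Hence $T$ is finite, and

$$
x(T)=\tfrac14,\qquad T-t_5=O_\eta\big(\ln\tfrac1\varepsilon\big).
$$

By (15), $y=O(\varepsilon)$ on $[t_4,t_5]$. Since $\dot y\le O(\varepsilon)$,

$$
C\le y=O_\eta\big(\varepsilon\ln\tfrac1\varepsilon\big)\qquad\text{on }[t_4,T]. \tag{18}
$$

So the solution is on $\Sigma$ at time $T$. This proves (a).

**Conclusion of (b).** We have shown that $x>\frac14$ on $(0,t_2]$, that $U<0$ on $[t_2,t_4)$, and that $x<\frac14$ on $[t_4,T)$. This proves the statement about crossings. Using $\Delta\le1$ wherever we only bounded the time, we obtain the following bounds.

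| Time interval | Steps | Upper bound for $\int\Delta$ |
|---|---|---|
| from $0$ to $t_1$ | 1, 2 | $-c/\varepsilon+O(1)$ |
| from $t_1$ to $t_3$ | 3, 4 | $O(\eta^2/\varepsilon)+O_\eta(1)$ |
| from $t_3$ to $t_5$ | 5, 6 | $O(\eta/\varepsilon)+O_\eta(1)$ |
| from $t_5$ to $T$ | 7 | $O_\eta(\ln\frac1\varepsilon)$ |

The constant $c$ in the first row does not depend on $\eta$. Taking $\eta$ small, and then $\varepsilon$ small, makes the sum at most $-c/(2\varepsilon)$. ∎

## 5. Proof of the theorem

**Existence and (i).** By Proposition 3(b), the next upward crossing of the plane $x=\frac14$ defines a map $P:\Sigma\to\Sigma$. All crossings are transversal, so $P$ is smooth near $\Sigma$ by the implicit function theorem.

Let $p\in\Sigma$ and let $\xi$ be tangent to the plane. The linearised flow over the return time $T$ sends $F(p)$ to $F(P(p))$. It sends $\xi$ to $P'(p)\xi$ plus a multiple of $F(P(p))$. Therefore

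$$
F(P(p))\times P'(p)\xi=\Psi(T)\big(F(p)\times\xi\big).
$$

On $\Sigma$ we have $|F|=O(1)$ by (2) and (8). The component of $F$ normal to the plane is $U/\sqrt2\ge c$, so the left side has length at least $c|P'(p)\xi|$. Lemma 2 and Proposition 3(b) now give

$$
\|P'(p)\|\le O(1)\exp(-c/\varepsilon).
$$

Use $(C,V)$ as coordinates on the plane near $\Sigma$, so that $E=(\varepsilon C+\varepsilon^2V)/(\frac14-C)$. Then $\Sigma$ is the compact convex polygon

$$
0\le C\le\tfrac1{20},\qquad |V|\le L_0/4,\qquad C+\varepsilon V\ge0 .
$$

The change of coordinates and its inverse have derivatives $O(\varepsilon^{-2})$. So, after decreasing $c$, the map $P$ is a contraction of this polygon with constant $\exp(-c/\varepsilon)$. Its unique fixed point gives a periodic orbit $\Gamma_\varepsilon$. The nontrivial Floquet multipliers are the eigenvalues of $P'$ at that point, which proves (i).

**(iii).** Take $2\eta<M_0-\frac12$. A solution with $\limsup M>M_0$ enters $\mathcal T$ by Lemma 1, and at some later time has $n>\frac12+\eta$ by (9). By Proposition 3(a) it meets $\Sigma$. Its successive returns converge to the fixed point of $P$, and the return time is bounded on the compact set $\Sigma$. So the solution converges to $\Gamma_\varepsilon$.

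**(ii).** By (11) it suffices to work in the $(x,y)$-plane. Follow $\Gamma_\varepsilon$ once around from $\Sigma$, where $y=o(1)$ by (18).

* By (12) and Gronwall's inequality, it follows the first arc of $\Gamma_0$ to within $o(1)$, from $x=\frac14$ until $n=1-\eta$.
* From then until $t_1$, the quantity $G=f(n)-\gamma_2y$ satisfies $\dot G=f'(n)G+O(\varepsilon)$ by (9), with $f'(n)\le-2\beta_2\eta$. It starts at $O(\eta)$ and therefore stays $O(\eta)$. So the orbit follows the second arc to within $O(\eta)$, down to $n=\frac12+\eta$.
* On $[t_1,t_2]$ it stays within $O(\eta)$ of the end of that arc, so $y_2=y_F+O(\eta)$.
* The fourth arc is (13) with $y_2=y_F$. So by Step 4 the orbit follows the third and fourth arcs to within $O(\eta)$ until $t_3$, when it is $O(\eta)$ from the origin.
* On $[t_3,t_4]$ we have $x\le\eta^2$ and $y\le Y\le2\eta$. On $[t_4,T]$, $x$ increases to $\frac14$ while $y=o(1)$, which covers the rest of the first arc.

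Thus the Hausdorff distance from $\Gamma_\varepsilon$ to $\Gamma_0$ is $O(\eta)+o(1)$, uniformly in $\alpha_1$. Neither $\Sigma$ nor $P$ depends on $\eta$, so $\eta$ may be taken arbitrarily small. ∎
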